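\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Simple quasi-finite modules]{A short proof of the classification of simple quasi-finite modules for the $N=2$ Ramond algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Liu, Pei and Xia: a simple weight module with finite-dimensional weight spaces over the $N=2$ Ramond algebra is a highest weight module, a lowest weight module, or a simple sub-quotient of an explicit cuspidal module $\cR_{a,b,c}$. The proof uses neither the $A$-cover nor any classification theorem for the Virasoro algebra or the twisted Heisenberg--Virasoro algebra.
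\end{abstract}

\maketitle

\section{Introduction}

Mathieu \cite{Ma} proved Kac's conjecture that a simple weight module with finite-dimensional weight spaces over the Virasoro algebra is a highest weight module, a lowest weight module, or a module of the intermediate series (see also \cite{MP1}). Many later classifications are built on this result. L\"u and Zhao \cite{LZ} treated the twisted Heisenberg--Virasoro algebra $\ft$, using in addition the description in \cite{MP2} of extensions between Virasoro modules. Billig and Futorny \cite{BF} treated vector fields on a torus by means of the $A$-cover. The finiteness of that cover comes from identities in cuspidal Virasoro modules, which they deduced from Mathieu's theorem.

The same problem has been studied for the superconformal algebras of \cite{KL}. It was solved for $N=1$ by Su \cite{Su} (see also \cite{CLL}), and for the $N=2$ Ramond algebra $\g$ by Liu, Pei and Xia \cite{LPX}. Their proof starts from \cite{LZ}, classifies the simple cuspidal modules of two intermediate subalgebras, and then finds the action of $\g$ by calculation. The $N=2$ case is also covered by the work of Xue and L\"u \cite{XL} and of Billig, Futorny, Iohara and Kashuba \cite{BFIK} on $W(m,n)$, and by that of Cai and L\"u \cite{CL} on contact superalgebras. These three papers classify jet modules and then apply the $A$-cover. Algebras of higher rank were treated by Mart\'inez, Mathieu and Zelmanov \cite{MMZ}.

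We show that the $N=2$ case needs none of these classifications. Call the eigenvalues of $H_0\in\g$ \emph{charges}. A nontrivial simple cuspidal $\g$-module has a largest and a smallest charge, and \emph{at least one of them is nonzero}. The corresponding eigenspace is a module over $\g_{\bar0}=\ft$, and it determines the whole $\g$-module. So we never need the $\ft$-modules of charge zero, a class that includes all cuspidal Virasoro modules. At nonzero charge, $H_1$ and $L_{-1}$ generate a Weyl algebra. A dimension count then shows that $H_1$ is invertible, and the rest is linear algebra on one weight space. Besides the PBW theorem, we quote only the invariance lemma from the usual proof of Lie's theorem.

\medskip
\noindent{\bf Main Theorem} (see Theorem \ref{main}).
{\it Every simple weight module $V$ with finite-dimensional weight spaces over the $N=2$ Ramond algebra is a highest weight module, a lowest weight module or, up to parity change, a simple sub-quotient $\cR'_{a,b,c}$ of $\cR_{a,b,c}$ for some $a,b,c\in\C$. In the last case $V$ is cuspidal and ${\rm b}(V)\le2$.}
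\medskip

Several ingredients come from earlier work. The modules $\cR_{a,b,c}$ are those of \cite{LPX}. Recovering a module from an extreme eigenspace of a Cartan element is the highest weight method of \cite{MMZ}, and the extreme charges also appear in \cite{LPX}. The conclusion of Proposition \ref{tprop} follows from \cite{LZ} (see also \cite{GLZ}), so only its proof is new. The operators $t^{-m}L_m$ used there go back to Eswara Rao \cite{E} and Billig \cite{B}, and Lemma \ref{eigen} is a variant of the eigenvalue argument for jet modules (compare \cite[Lemma 3.7]{XL}). Section 5 is the standard reduction to cuspidal modules, in a condensed form of the proof of \cite[Theorem 5.1]{LPX}. Our contribution is the reduction to nonzero charge and the direct treatment of that case.

Section 2 fixes notation. Section 3 deals with cuspidal $\ft$-modules of nonzero charge, and Section 4 with simple cuspidal $\g$-modules. Section 5 completes the proof of the Main Theorem.

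The ground field is $\C$, and $U(L)$ is the enveloping algebra of $L$. Modules and submodules over $\g$ are $\Z_2$-graded, and $\Pi$ is the parity change functor.

\section{Preliminaries}

The $N=2$ Ramond algebra $\g$ has even basis elements $L_m,H_m,C$ and odd basis elements $G_m^\pm$, where $m\in\Z$. The element $C$ is central, and
\begin{gather*}
[L_m,L_n]=(n-m)L_{m+n}+\tfrac1{12}(m^3-m)\delta_{m+n,0}C,\\
[L_m,H_n]=nH_{m+n},\qquad [H_m,H_n]=\tfrac m3\delta_{m+n,0}C,\\
[L_m,G_p^\pm]=(p-\tfrac m2)G^\pm_{m+p},\qquad [H_m,G_p^\pm]=\pm G^\pm_{m+p},\qquad [G_p^\pm,G_q^\pm]=0,\\
[G_p^+,G_q^-]=-2L_{p+q}+(p-q)H_{p+q}+\tfrac13(p^2-\tfrac14)\delta_{p+q,0}C.
\end{gather*}
The even part $\ft=\g_{\bar0}$ is spanned by the brackets $[G_p^+,G_q^-]$. Let $\g_n$ be the eigenspace of ${\rm ad}\,L_0$ with eigenvalue $n$. Put $\g_{\ge k}=\bigoplus_{n\ge k}\g_n$, $\g_+=\g_{\ge1}$ and $\g_-=\bigoplus_{n<0}\g_n$.

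A module $V$ over $\g$ or $\ft$ is a \emph{weight module} if it is the sum of the eigenspaces $V_\lambda$ of $L_0$. It is \emph{quasi-finite} if moreover every $V_\lambda$ is finite-dimensional. It is \emph{cuspidal} if its weights lie in one coset $a+\Z$ and the numbers $\dim V_\lambda$ are bounded. For a cuspidal $\g$-module, ${\rm b}(V)$ is the largest dimension of the even or odd part of a weight space.

A \emph{highest} (resp.\ \emph{lowest}) \emph{weight module} over $\g$ is one generated by a homogeneous common eigenvector of $L_0,H_0,C$ that is killed by $G_0^+$ and by $\g_+$ (resp.\ $\g_-$). The trivial module is an example.

The $\ft$-module $\cA_{a,b,c}$ has a basis $\{u_i\mid i\in\Z\}$ with
\begin{equation}\label{Aabc}
L_mu_i=(a+i+bm)u_{m+i},\qquad H_mu_i=cu_{m+i},\qquad Cu_i=0.
\end{equation}

For a $\g$-module $V$, put $V^\gamma=\{v\in V\mid H_0v=\gamma v\}$, and call $\gamma$ a \emph{charge} of $V$ if $V^\gamma\ne0$. Each $V^\gamma$ is a $\ft$-submodule, and $G_p^\pm V^\gamma\subset V^{\gamma\pm1}$.

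\begin{lemm}\label{basic}
Let $V$ be a simple quasi-finite $\g$-module. Then $C$ acts by a scalar and $V=\bigoplus_\gamma V^\gamma$. The weights lie in one coset of $\Z$, and so do the charges. Each $V^\gamma$ is purely even or purely odd.
\end{lemm}

\begin{proof}
The commuting even operators $L_0,H_0,C$ have a homogeneous common eigenvector $v$ in some weight space, and $V=U(\g)v$. A monomial with $k_\pm$ factors of type $G^\pm$ changes the weight by an integer, the charge by $k_+-k_-$, and the parity by $k_++k_-$. All the claims follow.
\end{proof}

We also recall the invariance lemma \cite[Lemma 9.13]{FH}.

\begin{lemm}\label{lie}
Let $E$ be a finite-dimensional module over a complex Lie algebra $\mathfrak s$, let $B$ be an ideal of $\mathfrak s$, and let $\chi\in B^*$. Then $\{f\in E\mid xf=\chi(x)f\text{ for all }x\in B\}$ is stable under $\mathfrak s$.
\end{lemm}

\section{Cuspidal modules of the subalgebra $\ft$}

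In this section, $W$ is a nonzero cuspidal $\ft$-module with weights in $a+\Z$, on which $C$ acts by a scalar and $H_0$ acts by a scalar $c\ne0$. We do not assume that $W$ is simple.

\begin{lemm}\label{invert}
The operator $H_1$ is bijective on $W$. Moreover, $W_a\ne0$ and $CW=0$.
\end{lemm}

\begin{proof}
Let $K=\bigoplus_\lambda K_\lambda$ be the kernel of $H_1$, and put $Y=-c^{-1}L_{-1}$. Then $[H_1,Y]=1$ on $W$, so $H_1Y^ju=jY^{j-1}u$ for $u\in K$. If $\sum_{j=0}^kY^ju_j=0$ with all $u_j\in K$, then applying $H_1^k$ gives $u_k=0$. Hence the map
\[
\bigoplus_{j\ge0}K_{\lambda+j}\to W_\lambda,\qquad (u_j)\mapsto\sum_jY^ju_j,
\]
is injective for every $\lambda\in a+\Z$. Since $\dim W_\lambda$ is bounded, $K$ is finite-dimensional.

Let $u\in K_\lambda$. For all large $|n|$ we have $H_nu\in K_{\lambda+n}=0$. Therefore, for all large $|n|$, we have $H_1L_nu=-H_{n+1}u=0$, and so $L_nu\in K_{\lambda+n}=0$. Thus $ncu=[L_{-n},H_n]u=0$ for large $n$, and $u=0$.

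So $H_1$ is injective. The same argument with all indices negated shows that $H_{-1}$ is injective. Hence the spaces $W_{a+i}$ all have the same nonzero dimension, and $H_1$ is bijective.

Finally, the operators $H_1^{-2}H_2$ and $H_1^2H_{-2}$ preserve $W_a$. Their commutator is $[H_2,H_{-2}]=\frac23C$, because $H_1$ commutes with $H_{\pm2}$. Taking the trace on $W_a$ gives $CW=0$.
\end{proof}

\begin{lemm}\label{eigen}
Let $d_m$, $m\in\Z$, be operators on a finite-dimensional space $F\ne0$ such that $d_0=a$ and
\begin{equation}\label{drel}
[d_m,d_n]=(n-m)d_{m+n}-nd_n+md_m,\qquad m,n\in\Z.
\end{equation}
Then there are $b\in\C$ and $0\ne f\in F$ with $d_mf=(a+bm)f$ for all $m\in\Z$.
\end{lemm}

\begin{proof}
Among the eigenvalues of the two operators $d_1-a$ and $a-d_{-1}$, choose one, $b$, with largest real part. Put $e_m=d_m-a-bm$, so that $e_0=0$. By the choice of $b$, the operators $e_1-n$ and $e_{-1}+n$ are invertible for $n\ge1$, and some $f\ne0$ is killed by $e_1$ or by $e_{-1}$.

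The scalars $a+bm$ satisfy \eqref{drel}, hence so do the $e_m$. Taking $m=\mp1$ gives
\begin{align*}
(e_{-1}+n)\,e_n&=(n+1)e_{n-1}+(e_n-1)e_{-1},\\
(e_1-n)\,e_{-n}&=-(n+1)e_{1-n}+(e_{-n}+1)e_1.
\end{align*}
If $e_{-1}f=0$, the first identity gives $e_nf=0$ for all $n\ge1$, by induction on $n$. If $e_1f=0$, the second gives $e_{-n}f=0$ for all $n\ge1$. Each conclusion contains the other hypothesis, so $e_mf=0$ for all $m$.
\end{proof}

\begin{prop}\label{tprop}
The module $W$ has a submodule isomorphic to $\cA_{a,b,c}$ for some $b\in\C$.
\end{prop}

\begin{proof}
By Lemma \ref{invert}, the $H_n$ commute on $W$ and $t=c^{-1}H_1$ is invertible. The operators
\[
h_n=c^{-1}t^{-n}H_n,\qquad d_m=t^{-m}L_m
\]
preserve $W_a$, and $h_0=h_1=1$. Since $[L_m,t]=t^{m+1}h_{m+1}$ commutes with $t$, we have $[L_m,t^i]=it^{m+i}h_{m+1}$ for all $i\in\Z$. Together with $[L_m,H_n]=nH_{m+n}$, this gives
\begin{equation}\label{dh}
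[d_m,h_n]=n(h_{m+n}-h_{m+1}h_n).
\end{equation}

Let $B\subset\End W_a$ be the commutative algebra generated by the $h_n$. Let $F\subset W_a$ be a nonzero common eigenspace of $B$, on which $h_n$ acts by $\chi_n$. By \eqref{dh}, the $d_m$ lie in the normalizer of $B$ in $\mathfrak{gl}(W_a)$. Lemma \ref{lie}, applied to this normalizer, shows that $d_mF\subset F$. Hence $[d_m,h_2]$ vanishes on $F$, that is,
\[
\chi_{m+2}=\chi_{m+1}\chi_2,\qquad m\in\Z.
\]
As $\chi_0=\chi_1=1$, the case $m=-1$ gives $\chi_2=1$, and then $\chi_n=1$ for all $n$. Consequently
\begin{equation}\label{action}
H_mt^if=ct^{m+i}f,\qquad L_mt^if=t^{m+i}(d_m+i)f,\qquad f\in F.
\end{equation}
In particular $L_mL_nf=t^{m+n}(d_m+n)d_nf$, so the relation $[L_m,L_n]=(n-m)L_{m+n}$ becomes \eqref{drel} on $F$. Take $b$ and $f$ from Lemma \ref{eigen}. By \eqref{action}, the vectors $u_i=t^if$ satisfy \eqref{Aabc}. They are nonzero and have distinct weights, so they span a copy of $\cA_{a,b,c}$.
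\end{proof}

\section{Classification of simple cuspidal $\g$-modules}

We first recall the modules in the statement of the theorem. For $a,b,c\in\C$, put
\[
\kappa=2b-c-2,\qquad \mu=2b+c-2.
\]
The space $\cR_{a,b,c}$ has even basis vectors $v_i,w_i$ and odd basis vectors $v_i^\pm$, where $i\in\Z$. (In \cite{LPX}, $w_i$ is written $v_i^{+-}$.) The element $C$ acts by zero, and the other basis elements act as follows. Here $x=a+i$, and every vector in the body of the table has index $i+m$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
 & L_m & H_m & G_m^+ & G_m^-\\ \hline
v_i & (x+bm)v & cv & v^+ & v^-\\
v_i^+ & (x+bm-\frac m2)v^+ & (c+1)v^+ & 0 & -w-(2x+(\mu+2)m)v\\
v_i^- & (x+bm-\frac m2)v^- & (c-1)v^- & w-\kappa mv & 0\\
w_i & (x+bm-m)w+\frac{\kappa}2m^2v & cw-\kappa mv & \kappa mv^+ & -(2x+\mu m)v^-
\end{array}
\]
We write $\cR'_{a,b,c}$ for any simple sub-quotient of $\cR_{a,b,c}$. For completeness, we check the defining relations.

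\begin{lemm}\label{module}
The table defines a $\g$-module for all $a,b,c\in\C$.
\end{lemm}

\begin{proof}
We omit the index $i+p+q$ from the right-hand sides. The only products of two odd operators of the same sign that can be nonzero are
\begin{equation}\label{GG}
G_p^+G_q^+v_i^-=\kappa(p-q)v^+,\qquad G_p^-G_q^-v_i^+=\mu(p-q)v^-.
\end{equation}
Hence $[G_p^\pm,G_q^\pm]=0$. Next, $[G_p^+,G_q^-]$ and $K_{p,q}:=-2L_{p+q}+(p-q)H_{p+q}$ both act by
\begin{align*}
v_i&\mapsto-(2x+(\kappa+2)p+(\mu+2)q)v, & v_i^+&\mapsto-(2x+\kappa p+(\mu+2)q)v^+,\\
w_i&\mapsto-(2x+\kappa p+\mu q)w-2\kappa p(p+q)v, & v_i^-&\mapsto-(2x+(\kappa+2)p+\mu q)v^-.
\end{align*}
It is also clear that $[H_0,G_p^\pm]=\pm G_p^\pm$.

The other relations follow formally. The Jacobi identity gives
\begin{equation}\label{jac}
[K_{p,q},G_r^+]=-[K_{r,q},G_p^+].
\end{equation}
The case $p=r$, $q=m-r$ says that $[L_m,G_r^+]=(r-\frac m2)[H_m,G_r^+]$. Therefore $[K_{p,q},G_r^+]=2(p-r)[H_{p+q},G_r^+]$. Now \eqref{jac} with $p=m+r$, $q=-r$ gives $[H_m,G_r^+]=[H_0,G_{m+r}^+]=G_{m+r}^+$. Exchanging $G^+$ with $G^-$ and $H$ with $-H$ gives the relations for $G^-$. Finally, the $L_n$ and $H_n$ are linear combinations of the $[G_p^+,G_q^-]$, so their brackets follow from the Jacobi identity.
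\end{proof}

The table shows that, for each sign, the vectors $v_i^\pm$ span a copy of the $\ft$-module $\cA_{a,b-\frac12,c\pm1}$ and are killed by all $G_p^\pm$. This is the only feature of $\cR_{a,b,c}$ used in the next proof.

\begin{prop}\label{cusp}
Let $V$ be a nontrivial simple cuspidal $\g$-module. Then $V$ or $\Pi V$ is a sub-quotient of $\cR_{a,b,c}$ for some $a,b,c\in\C$. In particular, ${\rm b}(V)\le2$.
\end{prop}

\begin{proof}
We use Lemma \ref{basic} throughout. Let the weights of $V$ lie in $a+\Z$. If $\gamma\ne0$ is a charge, then Lemma \ref{invert} applied to $V^\gamma$ gives $V^\gamma\cap V_a\ne0$. Since $V_a$ is finite-dimensional, there are only finitely many charges. They lie in one coset of $\Z$, so there are a largest and a smallest one.

These two charges are not both zero. Otherwise $V=V^0$ would be killed by all $G_p^\pm$, hence by $\g$. So there are a charge $\gamma\ne0$ and a sign $\pm$, fixed from now on, such that
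\[
G_p^\pm V^\gamma=0\qquad\text{for all }p\in\Z.
\]
Replacing $V$ by $\Pi V$ if necessary, we assume that $V^\gamma$ is odd. By Proposition \ref{tprop}, $V^\gamma$ contains a copy of $\cA_{a,\beta,\gamma}$ for some $\beta$, with basis $\{u_i\}$ as in \eqref{Aabc}. Put $b=\beta+\frac12$ and $c=\gamma\mp1$, and consider
\[
\Gamma=\spn\{(v_i^\pm,u_i)\mid i\in\Z\}\subset\cR_{a,b,c}\oplus V,\qquad M=U(\g)\Gamma.
\]
The space $\Gamma$ is stable under $\ft$ and killed by all $G_p^\pm$. By the PBW theorem, $M$ is the sum of the spaces $G^\mp_{p_1}\cdots G^\mp_{p_k}\Gamma$ with $k\ge0$, which have charge $\gamma\mp k$. Hence $M^\gamma=\Gamma$, and so $(0,u_0)\notin M$.

Since $V$ is simple, it follows that $M\cap(0\oplus V)=0$. Thus the first projection embeds $M$ in $\cR_{a,b,c}$. The second projection $M\to V$ is nonzero, hence onto.
\end{proof}

\begin{rema}
As in \cite{LPX}, the module $\cR_{a,b,c}$ is simple exactly when $\kappa\mu\ne0$, that is, when $2b\pm c\ne2$. Indeed, suppose that $\kappa\mu\ne0$. A nonzero submodule contains a nonzero vector of definite weight and charge. Since $G_m^+(\alpha v_i+\beta w_i)=(\alpha+\beta\kappa m)v_{i+m}^+$, it contains some $v_j^+$ or $v_j^-$. By \eqref{GG} it contains all $v_j^\pm$, and then all $w_j-\kappa mv_j$, so it is the whole module.

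If $\kappa=0$, the vectors $v_i^-,w_i$ span a submodule $S$. If $\mu=0$, the vectors $v_i^+$, $w_i+2(a+i)v_i$ span a submodule $S$. In both cases ${\rm b}(S)={\rm b}(\cR_{a,b,c}/S)=1$, so every $\cR'_{a,b,c}$ is of the intermediate series.
\end{rema}

\section{Quasi-finite modules over the $N=2$ Ramond algebra}

It remains to reduce the general case to the cuspidal one. The defining relations show that
\begin{equation}\label{gen}
[L_m,\g_p]=\g_{m+p}\qquad\text{whenever }|p|>|m|.
\end{equation}

\begin{lemm}\label{hw}
Let $V$ be a simple quasi-finite $\g$-module and let $n\ge1$. If some $0\ne v\in V_\lambda$ is killed by $\g_n+\g_{n+1}$, then $V$ is a highest weight module. If it is killed by $\g_{-n}+\g_{-n-1}$, then $V$ is a lowest weight module.
\end{lemm}

\begin{proof}
We prove the first claim; the second follows in the same way with all degrees negated. By \eqref{gen}, $v$ is killed by $\g_p$ whenever $p=n+1+rn+s(n+1)$ with $r\ge1$ and $s\ge0$. This includes all large $p$. The vectors killed by $\g_p$ for all large $p$ form a submodule, which must therefore be $V$. As $V_\lambda$ is finite-dimensional, $\g_{\ge k}V_\lambda=0$ for some $k\ge1$. Since $\g_{\ge k}$ is an ideal of $\g_+$, it also kills $M=U(\g_+)V_\lambda$.

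Let $u\in M_{\lambda+j}$ with $j\ge k$, and let $i\ge1$. Then $\g_{i+j}$ kills both $u$ and $L_{-j}u\in V_\lambda$. By \eqref{gen},
\[
\g_iu=[L_{-j},\g_{i+j}]u=0.
\]
So $\g_+$ kills $M_{\lambda+j}$ for every $j\ge k$. If all these spaces are zero, then $M$ has a top weight space, and $\g_+$ kills that space. In either case, $\g_+$ kills a nonzero weight space of $M$. This space is stable under $H_0$, so it contains an eigenvector $u$ of $H_0$, which is homogeneous by Lemma \ref{basic}. If $G_0^+u\ne0$, replace $u$ by $G_0^+u$. Then $u$ is killed by $\g_+$ and $G_0^+$, and it generates $V$.
\end{proof}

\begin{theo}\label{bounded}
A simple quasi-finite $\g$-module $V$ that is neither a highest nor a lowest weight module is cuspidal.
\end{theo}

\begin{proof}
Let the weights of $V$ lie in $a+\Z$, and let $n\ge1$. By Lemma \ref{hw}, the action of $\g$ gives injective maps
\[
V_{a\mp n}\to\Hom(\g_{\pm n},V_a)\oplus\Hom(\g_{\pm(n+1)},V_{a\pm1}).
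\]
Hence $\dim V_{a\mp n}\le4(\dim V_a+\dim V_{a\pm1})$, and this bound does not depend on $n$.
\end{proof}

\begin{theo}\label{main}
Every simple quasi-finite $\g$-module $V$ is a highest weight module, a lowest weight module or, up to parity change, a module $\cR'_{a,b,c}$ with $a,b,c\in\C$. In the last case $V$ is cuspidal and ${\rm b}(V)\le2$.
\end{theo}

\begin{proof}
If $V$ is neither a highest nor a lowest weight module, then it is nontrivial, and it is cuspidal by Theorem \ref{bounded}. Proposition \ref{cusp} now applies.
\end{proof}

\end{document}
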